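\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=3cm, a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Strong instability of solitary waves]{Strong instability of the solitary waves for the nonlinear Klein-Gordon equations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 35L70; Secondary 35B35, 35B44}

\keywords{Nonlinear Klein-Gordon equation, strong instability, blow-up, solitary waves, critical frequency, one dimension}

\begin{abstract}\noindent
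We study the focusing Klein-Gordon equation
\begin{align*}
\partial_{tt}u-\Delta u+u=|u|^{p-1}u,\qquad t\in \R,\ x\in \R^d,
\end{align*}
with $d\ge1$ and any energy-subcritical power $p>1$. For $d\ge 2$, Ohta and Todorova (2007) showed by a radial argument that the unstable ground state standing waves are unstable by finite time blow-up. For $d=1$, Wu (2017) proved orbital instability at the critical frequency $\omega_c$ and conjectured that blow-up occurs there too. We prove this conjecture. More generally, in every dimension, a ground state solitary wave of frequency $\omega$ and arbitrary velocity is unstable by blow-up if and only if $|\omega|\le\omega_c$. This follows from a dichotomy between global existence and blow-up below the action of the solitary wave, which requires no symmetry or decay of the data. We also obtain a sharp lower bound for the energy of any global solution in terms of its momentum and charge.
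\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the blow-up of complex-valued solutions of the nonlinear Klein-Gordon equation
\begin{align}\label{eq:NKG}
\partial_{tt}u-\Delta u+u=|u|^{p-1}u,\qquad t\in \R,\ x\in \R^d,
\end{align}
with the data
\begin{align}\label{eq:data}
(u,u_t)|_{t=0}=\vec u_0=(u_0,u_1)\in X:=H^1(\R^d)\times L^2(\R^d).
\end{align}
Throughout, $d\ge1$ and $p>1$, with $p<1+\frac4{d-2}$ if $d\ge3$. The problem is locally well-posed in $X$ by the work of Ginibre and Velo \cite{GV85,GV89}. Writing $\vec u=(u,u_t)$, the flow preserves the charge, the momentum and the energy,
\begin{align*}
Q(\vec u)&=\im\int \bar u u_t\,dx,\qquad P(\vec u)=-\re\int \bar u_t\nabla u\,dx,\\
E(\vec u)&=\frac12\|u_t\|_{2}^2+\frac12\|\nabla u\|_{2}^2+\frac12\|u\|_{2}^2-\frac1{p+1}\|u\|_{p+1}^{p+1}.
\end{align*}

For $|\omega|<1$, each nonzero solution $\phi\in H^1(\R^d)$ of
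\begin{align}\label{Elliptic}
-\Delta \phi+(1-\omega^2)\phi-|\phi|^{p-1}\phi=0
\end{align}
gives a standing wave $e^{i\omega t}\phi$. We denote by $\phi_\omega$ the ground state, that is, the unique positive radial solution \cite{Kw}. For a velocity $v\in\R^d$ with $|v|<1$, we introduce the Lorentz coordinates
\begin{align}\label{Lorentz}
s=\gamma(t-v\cdot x),\qquad y=x+\frac{\gamma^2}{\gamma+1}(v\cdot x)v-\gamma tv,\qquad \gamma=(1-|v|^2)^{-\frac12}.
\end{align}
Then $e^{i\omega s}\phi(y)$ is a solitary wave of \eqref{eq:NKG} moving with velocity $v$. When $\phi=\phi_\omega$, we call it $u_{\omega,v}$, and we write $\vec\Phi_{\omega,v}$ for its initial data.

The stability of the standing waves $u_{\omega,0}$ is governed by the number
\begin{align*}
\omega_c=\sqrt{\frac{p-1}{4-(d-1)(p-1)}}\quad\text{if } p<1+\frac4d,\qquad \omega_c=1\quad\text{if } p\ge1+\frac4d.
\end{align*}
Shatah \cite{Sh} proved orbital stability for $\omega_c<|\omega|<1$, and Shatah and Strauss \cite{SS} proved orbital instability for $|\omega|<\omega_c$. For the stability of moving waves, see Stuart \cite{St}. It is then natural to ask whether the instability is strong, in the sense that nearby solutions blow up. This is so for $\omega=0$, by Berestycki and Cazenave \cite{BC}; see also Payne and Sattinger \cite{PS}. For $d\ge2$, Ohta and Todorova \cite{OT05,OT07} proved strong instability for all $|\omega|\le\omega_c$, $|\omega|<1$. At the critical frequency their result covers every radial solution of \eqref{Elliptic}. The argument of \cite{OT07} relies on the decay of radial functions, so it applies neither to nonradial data nor to $d=1$; see also the recent discussion by Ohta \cite[Section 2]{Oh}. In one dimension, Liu, Ohta and Todorova \cite{LOT} obtained strong instability for $0<2(p+1)\omega^2<p-1$, which is only a part of the unstable range. At the critical frequency $|\omega|=\sqrt{(p-1)/4}$, $1<p<5$, orbital instability follows from Comech and Pelinovsky \cite{CP} and Maeda \cite{Ma} if $p\ge2$, and it was proved for all $1<p<5$ by Wu \cite{Wu}. Wu conjectured that this instability is strong.

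We use the following definition.

\begin{definition}
A solitary wave with initial data $\vec\Phi$ is strongly unstable if, for every $\varepsilon>0$, there is $\vec u_0\in X$ with $\|\vec u_0-\vec\Phi\|_X<\varepsilon$ such that the solution of \eqref{eq:NKG}--\eqref{eq:data} blows up in finite time.
\end{definition}

Our first result settles the question for all ground state solitary waves.

\begin{thm}\label{thm:main1}
Let $d\ge1$, $|\omega|<1$ and $|v|<1$. The solitary wave $u_{\omega,v}$ is strongly unstable if and only if $|\omega|\le\omega_c$. In that case, for every $\lambda>1$, the solution with the data $\lambda\vec\Phi_{\omega,v}$ blows up in finite time in both time directions.
\end{thm}

In particular, for $d=1$ the standing wave is strongly unstable when $1<p<5$ and $|\omega|\le\sqrt{(p-1)/4}$, and when $p\ge5$ and $|\omega|<1$. This includes the conjecture of \cite{Wu}. For $d\ge2$ and $v=0$, we recover the strong instability proved in \cite{OT07}.

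Theorem \ref{thm:main1} is a consequence of a statement on general data. We set
\begin{gather*}
E_v=\gamma(E-v\cdot P),\qquad S_{\omega,v}=E_v-\omega Q,\\
J_\omega(f)=\frac12\|\nabla f\|_2^2+\frac{1-\omega^2}2\|f\|_2^2-\frac1{p+1}\|f\|_{p+1}^{p+1},\qquad m_\omega=J_\omega(\phi_\omega).
\end{gather*}

\begin{thm}\label{thm:main2}
Let $d\ge1$, $|\omega|<1$, $|v|<1$, and let $\vec u_0\in X$ satisfy $S_{\omega,v}(\vec u_0)<m_\omega$. Then $\gamma\|u_0\|_{p+1}^{p+1}\ne\|\phi_\omega\|_{p+1}^{p+1}$, and the following hold.
\begin{itemize}
\item[(1)] If $\gamma\|u_0\|_{p+1}^{p+1}<\|\phi_\omega\|_{p+1}^{p+1}$, the solution is global and bounded in $X$.
\item[(2)] If $\gamma\|u_0\|_{p+1}^{p+1}>\|\phi_\omega\|_{p+1}^{p+1}$ and $|\omega|\le\omega_c$, the solution blows up in finite time in both time directions.
\end{itemize}
\end{thm}

When $E>|P|$, the best choice is $v=P/E$, and the hypothesis takes the Lorentz invariant form $\sqrt{E^2-|P|^2}<m_\omega+\omega Q$. Part (1) is the usual potential well argument; the content of the theorem is part (2). For $\omega=0$ such dichotomies go back to \cite{PS}; see also \cite{IMN,NS}, and see Inui \cite{In} for results on complex-valued solutions. For $\omega\ne0$ and $d\ge2$, the blow-up argument of \cite{OT07} applies to radial data.

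The same method gives a constraint on all global solutions.

\begin{thm}\label{thm:main3}
Let $d\ge1$ and $\mu=\dfrac{2\omega_c}{1+\omega_c^2}$.
\begin{itemize}
\item[(1)] Every solution which exists for all $t\ge0$, or for all $t\le0$, satisfies
\begin{align}\label{EPQ}
E\ge\sqrt{|P|^2+\mu^2Q^2}.
\end{align}
The constant $\mu$ cannot be increased.
\item[(2)] Let $p<1+\frac4d$, $|\omega|=\omega_c$, $|v|<1$, and let $\phi\in H^1(\R^d;\C)$ be any nonzero solution of \eqref{Elliptic}. Then the solitary wave $e^{i\omega s}\phi(y)$ is strongly unstable.
\end{itemize}
\end{thm}

At the critical frequency, we can also decide the fate of every small perturbation whose direction changes the charge to first order.

\begin{cor}\label{cor:local}
Let $p<1+\frac4d$ and $|v|<1$. There are $C,\varepsilon_0>0$ such that the following hold whenever $\varepsilon:=\|\vec u_0-\vec\Phi_{\omega_c,v}\|_X<\varepsilon_0$.
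\begin{itemize}
\item[(1)] If $Q(\vec u_0)>Q(\vec\Phi_{\omega_c,v})+C\varepsilon^2$, the solution blows up in finite time in both time directions.
\item[(2)] If $Q(\vec u_0)<Q(\vec\Phi_{\omega_c,v})-C\varepsilon^{4/3}$, the solution is global and bounded in $X$.
\end{itemize}
\end{cor}

We do not classify the data on the threshold $S_{\omega,v}=m_\omega$, and we do not treat the excited states with $|\omega|\neq\omega_c$, which occur only for $d\ge2$.

Let us describe the method. In \cite{OT07,Wu} the virial identity is truncated at a fixed radius, so that the virial quantity is bounded. One must then show that the error outside this radius is small, and this requires radial symmetry or closeness to the standing wave. We truncate outside the light cone instead, where every solution is small. The virial quantity may now be of size $t$, so we have to use its sign. For this we adapt the variance argument of Glassey \cite{Gl} for the Schr\"odinger equation, with the energy density $e$ in the role of the mass density. Formally,
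$$
\frac{d^2}{dt^2}\Big(\int|x|^2e\,dx-\frac d2\|u\|_2^2\Big)=2K(u),\qquad K(u)=\|\nabla u\|_2^2-\frac{d(p-1)}{2(p+1)}\|u\|_{p+1}^{p+1}.
$$
Although $e$ has no sign, we have $e+\frac1{2(p+1)}(\partial_{tt}-\Delta)|u|^2\ge0$. The correction is negligible after a time average, because a global solution is bounded in $L^2$ by a result of Cazenave \cite{Ca}. Hence $K(u)$ cannot be negative on average. No bound in $H^1$ is needed. A truncation at a radius depending on the length of the time interval was used for the Schr\"odinger equation by Du, Wu and Zhang \cite{DWZ}, and the combination of virial functionals that we use for $p<1+\frac4d$ comes from \cite{OT07,Wu}. To treat $v\ne0$, we work on a family of spacelike surfaces which deforms the initial hyperplane into the time slices of the moving frame.

The paper is arranged as follows. Section 2 contains the facts on the Cauchy problem, the variational estimates, and two bounds for global solutions. In Section 3 we construct the surfaces, derive the averaged virial inequality, and prove the results stated above.

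\section{Preliminary}

\subsection{Notations}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, and $\Box=\partial_{tt}-\Delta$. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $d,p,\omega,v$ and on the solution under consideration. After a rotation we may assume that $v=(|v|,0,\dots,0)$. The inverse of \eqref{Lorentz} is then
$$
t=\gamma(s+|v|y_1),\qquad x_1=\gamma(y_1+|v|s),\qquad x_j=y_j\quad(j\ge2).
$$
We put
$$
\sigma=\frac{d(p-1)}4,\qquad \rho=\frac{p+1}2-\sigma>0,\qquad \alpha=\frac2{p-1}-\frac d2.
$$
Thus $p<1+\frac4d$ means $\sigma<1$, and in that case $\omega_c^{-2}=1+2\alpha$. Note also that $(p-1)\alpha=2(1-\sigma)$ and $(p-1)(1+\alpha)=2\rho$. For $(f,g)\in X$ we set
\begin{align*}
K(f)&=\|\nabla f\|_2^2-\frac{2\sigma}{p+1}\|f\|_{p+1}^{p+1},\\
\Lambda(f,g)&=\|g\|_2^2-\|\nabla f\|_2^2-\|f\|_2^2+\|f\|_{p+1}^{p+1}.
\end{align*}
Finally, $D[u]=|u_t|^2+|\nabla u|^2+|u|^2+|u|^{p+1}$.

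\subsection{The Cauchy problem}
We use the following standard facts, see \cite{GV85,GV89} and also \cite{IMN,KSV}. For $\vec u_0\in X$ there is a unique maximal solution $\vec u\in C(I_{\max};X)$, and its norm in $X$ is unbounded near any finite endpoint of $I_{\max}$. If the data of two solutions agree on $\{|x|>A\}$, the solutions agree on $\{|x|>A+|t|\}$ as long as both exist. If $d\ge2$, then on each compact interval $I\subset I_{\max}$ we have the Strichartz regularity
\begin{align}\label{Str}
\vec u\in L^q\big(I;B^{1/2}_{q,2}\times B^{-1/2}_{q,2}\big),\qquad q=\frac{2(d+1)}{d-1},
\end{align}
and $u\in L^{2(d+1)/(d-2)}(I\times\R^d)$ if $d\ge3$. By the conservation of energy and the Sobolev inequality, small data give global solutions with $\sup_t\|\vec u(t)\|_X\lesssim\|\vec u_0\|_X$.

We also need the local form of the conservation laws. Let
\begin{align*}
e&=\tfrac12\big(|u_t|^2+|\nabla u|^2+|u|^2\big)-\tfrac1{p+1}|u|^{p+1},\qquad \mathbf p=-\re(\bar u_t\nabla u),\\
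T_{jk}&=\re(\partial_j\bar u\,\partial_ku)+\delta_{jk}\Big[\tfrac12\big(|u_t|^2-|\nabla u|^2-|u|^2\big)+\tfrac1{p+1}|u|^{p+1}\Big],\\
\ell&=|u_t|^2-|\nabla u|^2-|u|^2+|u|^{p+1}.
\end{align*}
Then, in the sense of distributions,
\begin{gather}
\partial_te+\dv\mathbf p=0,\qquad \partial_t\mathbf p_j+\sum_k\partial_kT_{jk}=0,\label{law1}\\
\partial_t\im(\bar uu_t)-\dv\im(\bar u\nabla u)=0,\qquad \Box|u|^2=2\ell.\label{law2}
\end{gather}
We recall why these classical identities hold in the energy class. Let $F(u)=|u|^{p-1}u$. The spatial mollification $u^\varepsilon$ solves \eqref{eq:NKG} with the extra source $F(u)^\varepsilon-F(u^\varepsilon)$, and the only issue is that the product of this source with $\nabla_{t,x}u^\varepsilon$ should tend to zero in $L^1_{\rm loc}$. For $d\le2$ this is clear, since $F(u)\in C_tL^2$. For $d\ge3$ we have $|u|^{p-1}\in L_{\rm loc}^{(d+1)/2}$. Hence, by \eqref{Str} and H\"older's inequality, the source is $o(\varepsilon^{1/2})$ in $L^{q'}_{\rm loc}$, while $\nabla_{t,x}u^\varepsilon$ is $O(\varepsilon^{-1/2})$ in $L^q_{\rm loc}$.

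The identities \eqref{law1}--\eqref{law2} are Lorentz covariant. So they also hold in the variables $(s,y)$, with all densities computed from $U(s,y)=u(t,x)$. We shall use the two pointwise relations
\begin{gather}
\tr T=|\nabla u|^2-\frac{2\sigma}{p+1}|u|^{p+1}+\frac d2\ell,\label{trace}\\
e+\frac{\ell}{p+1}=\frac{p+3}{2(p+1)}|u_t|^2+\frac{p-1}{2(p+1)}\big(|\nabla u|^2+|u|^2\big)\ge0.\label{positive}
\end{gather}

The next lemma is needed only for $v\ne0$. It allows us to restrict $u$ to slanted surfaces.

\begin{lem}\label{lem:maximal}
Let $u$ be a solution on a compact interval $I$, and let $u^\flat(t,x)=u(t,x+tv)$. Then $u^\flat\in L^{p+1}_x\big(\R^d;C_t(I)\big)$.
\end{lem}
\begin{proof}
Let $u^\flat=\sum_{j\ge0}w_j$ be the Littlewood-Paley decomposition in $x$. Then
$$
\|w_j\|_{L^{r_0}(I\times\R^d)}+2^{-j}\|\partial_tw_j\|_{L^{r_0}(I\times\R^d)}\lesssim2^{-ja}
$$
holds for $(r_0,a)=(2,1)$. By \eqref{Str}, it also holds for $(r_0,a)=(q,\frac12)$ if $d\ge2$. Since
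$$
\sup_{t\in I}|w_j|^{r_0}\lesssim\int_I\big(|w_j|^{r_0}+|w_j|^{r_0-1}|\partial_tw_j|\big)\,dt,
$$
we get $\|w_j\|_{L^{r_0}_xC_t}\lesssim2^{j(1/r_0-a)}$. We may write $w_j=k_j*_xw_j$ with $\|k_j\|_r\lesssim2^{jd(1-1/r)}$ for all $r\geq 1$. Then $\sup_t|w_j|\le|k_j|*\sup_t|w_j|$, and Young's inequality gives
$$
\|w_j\|_{L^r_xC_t}\lesssim2^{j\left(\frac{d+1}{r_0}-a-\frac dr\right)},\qquad r\ge r_0.
$$
Take $r=p+1$. If $d=1$, the choice $r_0=2$ gives the exponent $-\frac1{p+1}<0$. If $d\ge2$ and $p+1\ge q$, the choice $r_0=q$ gives $\frac{d-2}2-\frac d{p+1}<0$. If $d\ge2$ and $p+1<q$, we interpolate between the bounds in $L^2_xC_t$ and $L^q_xC_t$, both of which have negative exponents. In all cases $\sum_jw_j$ converges in $L^{p+1}_xC_t$.
\end{proof}

\subsection{Some basic properties of the solitary waves}
Every solution $\phi\in H^1$ of \eqref{Elliptic} satisfies the Pohozaev identities
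\begin{align}\label{Poho}
\|\nabla\phi\|_2^2=\frac{2\sigma}{p+1}\|\phi\|_{p+1}^{p+1},\qquad(1-\omega^2)\|\phi\|_2^2=\frac{2\rho}{p+1}\|\phi\|_{p+1}^{p+1}.
\end{align}
It follows that
\begin{align}\label{Jphi}
J_\omega(\phi)=\frac{p-1}{2(p+1)}\|\phi\|_{p+1}^{p+1}=\frac{1-\omega^2}{2(1+\alpha)}\|\phi\|_2^2.
\end{align}
By scaling, $\|\phi_\omega\|_2^2=(1-\omega^2)^\alpha\|\phi_0\|_2^2$. Hence, with $Q_\omega:=\omega\|\phi_\omega\|_2^2$,
\begin{align}\label{dm}
\frac{dm_\omega}{d\omega}=-Q_\omega,\qquad\frac{dQ_\omega}{d\omega}=(1-\omega^2)^{\alpha-1}\big[1-(1+2\alpha)\omega^2\big]\|\phi_0\|_2^2.
\end{align}
In particular, $\|\phi_\omega\|_{p+1}^{p+1}$ is smooth in $\omega$ and has a negative derivative on $(0,1)$.

To pass to the moving frame, we define
$$
(\Gamma f)(y)=e^{i\omega|v|y_1}f(y_1/\gamma,y_2,\dots,y_d),\qquad\text{so that}\quad\|\Gamma f\|_{p+1}^{p+1}=\gamma\|f\|_{p+1}^{p+1}.
$$

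\begin{lem}\label{lem:action}
For $(f,g)\in X$,
\begin{align}\label{action}
S_{\omega,v}(f,g)=\frac1{2\gamma}\big\|\gamma(g+v\cdot\nabla f)-i\omega f\big\|_2^2+J_\omega(\Gamma f).
\end{align}
Let $\phi\in H^1$ solve \eqref{Elliptic}, and let $\vec\Phi=(\Phi_0,\Phi_1)$ be the initial data of $e^{i\omega s}\phi(y)$. Then $\vec\Phi$ is a critical point of $S_{\omega,v}$, and for $\lambda>0$,
$$
\Gamma\Phi_0=\phi,\qquad S_{\omega,v}(\lambda\vec\Phi)=J_\omega(\lambda\phi),\qquad Q(\vec\Phi)=\omega\|\phi\|_2^2.
$$
\end{lem}
\begin{proof}
We have $\|\partial_1\Gamma f\|_2^2=\gamma\|\gamma^{-1}\partial_1f+i\omega|v|f\|_2^2$, and \eqref{action} follows on expanding the squares. Since $\partial_s=\gamma(\partial_t+v\cdot\nabla_x)$, we have $\gamma(\Phi_1+v\cdot\nabla\Phi_0)=i\omega\Phi_0$. Also $\Gamma\Phi_0=\phi$ by \eqref{Lorentz}. Together with \eqref{action} and $J_\omega'(\phi)=0$, this proves the assertions on $S_{\omega,v}$. Finally,
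$$
Q(\vec\Phi)=\omega\|\phi\|_2^2-v\cdot\int\im(\bar\phi\nabla\phi)\,dy.
$$
The vector field $\im(\bar\phi\nabla\phi)$ is integrable and, by \eqref{Elliptic}, divergence free. Hence its integral is zero.
\end{proof}

\subsection{Variational estimates}
For $f\in H^1$ we put
$$
B=\frac{\|\nabla f\|_2^2}{\|\nabla\phi_\omega\|_2^2},\qquad M=\frac{\|f\|_2^2}{\|\phi_\omega\|_2^2},\qquad N=N_\omega(f)=\frac{\|f\|_{p+1}^{p+1}}{\|\phi_\omega\|_{p+1}^{p+1}}.
$$
In this notation, the sharp Gagliardo-Nirenberg inequality of Weinstein \cite{We} reads
\begin{align}\label{GN}
N\le B^\sigma M^\rho.
\end{align}
Estimates of the following type are well known, compare \cite{Sh,OT07,IMN}. We give a short proof.

\begin{lem}\label{lem:var}
Let $\delta>0$, and let $f\in H^1$ satisfy $J_\omega(f)\le m_\omega-\delta$.
\begin{itemize}
\item[(1)] $|N_\omega(f)-1|\ge c$, where $c>0$ does not depend on $f$.
\item[(2)] If $\sigma\ge1$ and $N_\omega(f)>1$, then $K(f)\le-2\sigma\delta$.
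\item[(3)] If $\sigma<1$ and $N_\omega(f)>1$, then $\|f\|_2>\|\phi_\omega\|_2$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume $f\ne0$. Let $\nu=\|\phi_\omega\|_{p+1}^{p+1}/(p+1)$. By \eqref{Poho},
$$
J_\omega(f)-m_\omega=\nu\big[\sigma(B-1)+\rho(M-1)-(N-1)\big],\qquad K(f)=2\sigma\nu(B-N).
$$
Let $h(z)=z-1-\log z\ge0$. Since $\log N\le\sigma\log B+\rho\log M$ by \eqref{GN}, the hypothesis implies
\begin{align}\label{hineq}
h(N)\ge\sigma h(B)+\rho h(M)+\delta/\nu.
\end{align}
As $h(1)=0$, this proves (1).

For (2), let $B_+=\max\{B,1\}$. Then \eqref{hineq} gives $h(N)-h(B_+)\ge\delta/\nu$. Since $0\le h'\le1$ on $[1,\infty)$, we obtain $N-B\ge N-B_+\ge\delta/\nu$, which is the claim.

For (3), suppose that $M\le1$. Then $B\ge N^{1/\sigma}>1$ by \eqref{GN}. By Bernoulli's inequality,
$$
\sigma h(B)\ge\sigma h(N^{1/\sigma})=\sigma(N^{1/\sigma}-1)-\log N\ge h(N).
$$
This contradicts \eqref{hineq}.
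\end{proof}

We also express the virial functionals through the conserved quantities. The second formula is the algebraic identity behind the critical frequency arguments of \cite{OT07,Wu}.

\begin{lem}\label{lem:algebra}
Let $\vec f=(f,g)\in X$. If $\sigma\ge1$, then
\begin{align}\label{alg1}
K(f)\le2\sigma\big(E(\vec f)-|Q(\vec f)|\big).
\end{align}
If $\sigma<1$, then for every $\omega\in\R$,
\begin{align}\label{alg2}
\omega_c^2\big(K(f)-\alpha\Lambda(\vec f)\big)\le(1+\omega_c^2)E(\vec f)-2\omega Q(\vec f)-(\omega_c^2-\omega^2)\|f\|_2^2.
\end{align}
\end{lem}
\begin{proof}
From the definitions and the relation $2\sigma+\alpha(p+1)=2(1+\alpha)$, we find
\begin{align*}
K&=2\sigma E-\sigma\big(\|g\|_2^2+\|f\|_2^2\big)-(\sigma-1)\|\nabla f\|_2^2,\\
K-\alpha\Lambda&=2(1+\alpha)E-(1+2\alpha)\|g\|_2^2-\|f\|_2^2.
\end{align*}
Now we use $\|g\|_2^2+\omega^2\|f\|_2^2-2\omega Q=\|g-i\omega f\|_2^2\ge0$. The choices $\omega=\pm1$ give \eqref{alg1}. For \eqref{alg2}, we multiply the second identity by $\omega_c^2=(1+2\alpha)^{-1}$.
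\end{proof}

\subsection{Bounds for global solutions}
The first assertion below is due to Cazenave \cite{Ca}, and its proof is the concavity argument of Levine \cite{Le}.

\begin{lem}\label{lem:global}
Let $u$ be a solution on $[0,\infty)$. Then $\sup_{t\ge0}\|u(t)\|_2<\infty$. Moreover, for every $c>0$,
$$
\lim_{t\to\infty}\int_{|x|\ge(1+c)t}D[u](t,x)\,dx=0.
$$
\end{lem}
\begin{proof}
Let $z(t)=\|u(t)\|_2^2$ and $z_*=\max\{0,\frac{2(p+1)}{p-1}E\}$. Then
$$
z''=2\Lambda(\vec u)=(p+3)\|u_t\|_2^2+(p-1)\|u\|_{H^1}^2-2(p+1)E\ge(p+3)\|u_t\|_2^2+(p-1)(z-z_*).
$$
Suppose that $z(t_0)>z_*$ and $z'(t_0)>0$ for some $t_0$. Then both inequalities persist for $t\ge t_0$, and there $zz''\ge\frac{p+3}4(z')^2$. So $z^{-(p-1)/4}$ is positive, concave and strictly decreasing on $[t_0,\infty)$, which is impossible. Therefore $z\le\max\{z(0),z_*\}$.

Next, let $\chi_0$ be a smooth function equal to $0$ on $\{|x|\le1\}$ and to $1$ on $\{|x|\ge2\}$. Let $u^A$ be the solution with the data $\chi_0(\cdot/A)\vec u_0$. These data tend to zero in $X$ as $A\to\infty$. Hence $u^A$ is global for large $A$, and $\sup_t\int D[u^A]\,dx\to0$ as $A\to\infty$. Since $u=u^A$ on $\{|x|>2A+t\}$, the second assertion follows.
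\end{proof}

\section{Proof of the main theorems}

In Sections \ref{sec:surf}--\ref{sec:virial}, $u$ is an arbitrary solution on $[0,\infty)$, and $|v|<1$ is fixed. The function $U(s,y)=u(t,x)$ is defined on $\Omega=\{s+|v|y_1>0\}$. The map \eqref{Lorentz} preserves the Lebesgue measure, and $D[U]\sim D[u]$ at corresponding points.

\subsection{The choice of the surfaces}\label{sec:surf}
Fix $1<\kappa_0<\kappa$ with $\kappa|v|<1$. For $\tau\ge0$, let
$$
\pi(\tau,y)=\max\big\{-\kappa\tau,\min\{y_1,\kappa\tau\}\big\},\qquad\theta(\tau,y)=\tau-|v|\big(y_1-\pi(\tau,y)\big),
$$
and let $\Sigma_\tau$ be the graph $\{s=\theta(\tau,y)\}$. Thus $\Sigma_0=\{t=0\}$, while $\Sigma_\tau$ coincides with $\{s=\tau\}$ for $|y_1|\le\kappa\tau$. We have
$$
|\nabla_y\theta|\le|v|,\qquad1-\kappa|v|\le\partial_\tau\theta\le1+\kappa|v|,\qquad t=\gamma(\tau+|v|\pi)\sim\tau\quad\text{on }\Sigma_\tau.
$$
Hence $(\tau,y)\mapsto(\theta(\tau,y),y)$ is a bi-Lipschitz map from $(0,\infty)\times\R^d$ onto $\Omega$, and we may regard $\tau$ as a Lipschitz function on $\Omega$. For $v=0$ we simply have $\tau=t$. We define
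$$
W_\tau(y)=U(\theta(\tau,y),y),\qquad Z_\tau(y)=U_s(\theta(\tau,y),y),\qquad\vec W_\tau=(W_\tau,Z_\tau),
$$
and the remainder
$$
R(\tau)=\int_{|y|\ge\kappa_0\tau}D[U](\theta(\tau,y),y)\,dy.
$$
Bi-Lipschitz changes of variables preserve $H^1$, and $D[u]$ is integrable on each slab $\{0<t<T\}$. So by Fubini's theorem, for almost every $\tau$ we have $\vec W_\tau\in X$ and $\nabla W_\tau=(\nabla U)|_{\Sigma_\tau}+Z_\tau\nabla\theta$.

\begin{lem}\label{lem:surface}
\begin{itemize}
\item[(1)] $\int_0^LR(\tau)\,d\tau=o(L)$ as $L\to\infty$.
\item[(2)] The function $\tau\mapsto\|W_\tau\|_{p+1}^{p+1}$ is continuous on $[0,\infty)$, and its value at $\tau=0$ is $\gamma\|u_0\|_{p+1}^{p+1}$.
\end{itemize}
\end{lem}
\begin{proof}
Consider a point of $\Sigma_\tau$ with $|y|\ge\kappa_0\tau$. If $|y_1|\le\kappa\tau$, then $|s|=\tau\le|y|/\kappa_0$. Otherwise $|s|\le(1-\kappa|v|)\tau+|v||y_1|\le|y_1|/\kappa$. In both cases,
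$$
|x|^2-t^2=|y|^2-s^2\ge(1-\kappa_0^{-2})|y|^2\ge(\kappa_0^2-1)\tau^2\gtrsim t^2.
$$
Thus there are $c,C>0$ such that
$$
\int_0^LR(\tau)\,d\tau\lesssim\int_0^{CL}\int_{|x|\ge(1+c)t}D[u]\,dx\,dt,
$$
and (1) follows from Lemma \ref{lem:global}.

Since $x_1=y_1/\gamma+|v|t$, we have
$$
W_\tau(y)=u^\flat\big(\gamma(\tau+|v|\pi(\tau,y)),\ y_1/\gamma,y_2,\dots,y_d\big).
$$
We use the representative of $u^\flat$ given by Lemma \ref{lem:maximal}. Then $W_\tau$ is defined for every $\tau\ge0$, and (2) follows by dominated convergence.
\end{proof}

\subsection{Conservation laws on the surfaces}
The action controls $J_\omega$ on each $\Sigma_\tau$, just as it does on the initial hyperplane.

\begin{lem}\label{lem:flux}
Let $|\omega|<1$ and $\psi_\tau=e^{-i\omega\theta(\tau,\cdot)}W_\tau$. For almost every $\tau>0$,
\begin{align}\label{flux}
S_{\omega,v}(\vec u_0)=\frac12\int\big(1-|\nabla\theta|^2\big)|Z_\tau-i\omega W_\tau|^2\,dy+J_\omega(\psi_\tau)\ge J_\omega(\psi_\tau).
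\end{align}
Moreover, for almost every $\tau>0$,
\begin{align}\label{almost}
|E(\vec W_\tau)-E_v(\vec u_0)|+|Q(\vec W_\tau)-Q(\vec u_0)|+|K(W_\tau)-K(\psi_\tau)|\lesssim R(\tau).
\end{align}
\end{lem}
\begin{proof}
Let $V=e^{-i\omega s}U$. By \eqref{law1} and \eqref{law2} in the variables $(s,y)$, the pair
\begin{align*}
\mathcal J^0&=e-\omega\im(\bar UU_s)=\frac12|V_s|^2+\frac12|\nabla V|^2+\frac{1-\omega^2}2|V|^2-\frac{|V|^{p+1}}{p+1},\\
\mathcal J&=\mathbf p+\omega\im(\bar U\nabla U)=-\re(\bar V_s\nabla V)
\end{align*}
satisfies $\partial_s\mathcal J^0+\dv\mathcal J=0$ in $\Omega$. The flux of this current through a graph $\{s=\vartheta(y)\}$ is
\begin{align*}
\int\big(\mathcal J^0-\mathcal J\cdot\nabla\vartheta\big)\,dy=\int\Big[&\frac12\big(1-|\nabla\vartheta|^2\big)|V_s|^2+\frac12|\nabla V+V_s\nabla\vartheta|^2\\
&+\frac{1-\omega^2}2|V|^2-\frac{|V|^{p+1}}{p+1}\Big]\,dy,
\end{align*}
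where the integrands are evaluated on the graph. For $\Sigma_\tau$, this is the middle expression in \eqref{flux}, which we call $\mathcal F(\tau)$. For a hyperplane of constant $t$, we have $\vartheta=t/\gamma-|v|y_1$ and $dy=\gamma\,dx$. By \eqref{action}, the flux through it is $S_{\omega,v}(\vec u(t))=S_{\omega,v}(\vec u_0)$.

Let $b\in C^\infty([0,\infty))$ be equal to $1$ near $0$ and to $0$ near $\infty$. The function $b(\tau)-b(t)$ is bounded, Lipschitz, and supported in a slab $\{c\le t\le C\}$ with $c>0$. The current is integrable on this slab, so we may use $b(\tau)-b(t)$ as a test function. We have
$$
(\partial_s\tau,\nabla_y\tau)=\frac{(1,-\nabla_y\theta)}{\partial_\tau\theta},\qquad ds\,dy=\partial_\tau\theta\,d\tau\,dy,
$$
and the analogous formulas hold for the function $t$. Therefore
$$
\int_0^\infty b'(\tau)\mathcal F(\tau)\,d\tau=\int_0^\infty b'(t)S_{\omega,v}(\vec u_0)\,dt.
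$$
The functions $b'$ span $C_c^\infty(0,\infty)$, so \eqref{flux} follows.

For $|y|<\kappa_0\tau$ we have $\theta=\tau$. There the integrands of $\mathcal F(\tau)$ and of $(E-\omega Q)(\vec W_\tau)$ coincide, and elsewhere both are $O(D[U])$. Hence
$$
(E-\omega Q)(\vec W_\tau)=(E_v-\omega Q)(\vec u_0)+O(R(\tau)).
$$
Taking $\omega=0$ and $\omega=\frac12$ gives the first two estimates in \eqref{almost}. The same comparison of integrands gives the third.
\end{proof}

\subsection{Localized virial inequality}\label{sec:virial}
The following lemma is the key step.

\begin{lem}\label{lem:virial}
For every $\beta\in\R$,
\begin{align}\label{virial}
\liminf_{L\to\infty}\frac1L\int_0^L\Big(1-\frac\tau L\Big)^5\big[K(W_\tau)-\beta\Lambda(\vec W_\tau)\big]\,d\tau\ge0.
\end{align}
Consequently, there are no $\beta\in\R$ and $\delta,C>0$ such that
\begin{align}\label{impossible}
K(W_\tau)-\beta\Lambda(\vec W_\tau)\le-\delta+CR(\tau)\quad\text{for almost every }\tau>0.
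\end{align}
\end{lem}
\begin{proof}
All densities in this proof are those of $U$, and the implicit constants do not depend on $L\ge2$. Choose smooth functions $\zeta$ and $\chi$ with values in $[0,1]$ such that $\zeta(s)=0$ for $s\le1$, $\zeta(s)=1$ for $s\ge2$, $\chi(y)=1$ for $|y|\le\kappa_0$, and $\chi(y)=0$ for $|y|\ge\kappa$. Put
$$
\eta(s,y)=\zeta(s)\chi(y/s),\qquad G(s)=(1-s/L)_+^5.
$$
The support of $\eta$ lies in $\{s\ge1,\ |y|\le\kappa s\}\subset\Omega$, where $\tau=s\sim t$. We have $|\nabla_{s,y}^k\eta|\lesssim s^{-k}$, and $\nabla_{s,y}\eta$ is supported in $\{s\le2\}\cup\{|y|\ge\kappa_0s\}$. Also $G\in C^4$, $G''\ge0$, and $|G^{(k)}|\lesssim L^{-k}$ for $s\geq 0$ and $k\le4$.

We test the energy identity in \eqref{law1} with $-\frac12\eta G'|y|^2$, and the $j$-th momentum identity with $\eta Gy_j$, summing over $j$. This gives
\begin{align*}
\iint\eta\Big(-\frac12G''|y|^2e-G'\,y\cdot\mathbf p\Big)\,dy\,ds&=\mathcal E_1,\\
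\iint\eta\big(G'\,y\cdot\mathbf p+G\tr T\big)\,dy\,ds&=\mathcal E_2,
\end{align*}
where $\mathcal E_1$ and $\mathcal E_2$ collect the terms in which $\eta$ is differentiated. Since
$$
|\nabla_{s,y}\eta|\big(|G'||y|^2+G|y|\big)\lesssim1,
$$
Lemma \ref{lem:surface} (1) yields
$$
|\mathcal E_1|+|\mathcal E_2|\lesssim1+\int_0^LR(\tau)\,d\tau=o(L).
$$
Adding the two identities, we obtain
\begin{align}\label{v1}
\iint\eta G\tr T\,dy\,ds=\frac12\iint\eta G''|y|^2e\,dy\,ds+o(L).
\end{align}

Next, let $\varphi$ be either $\eta G$ or $\eta G''|y|^2$. In both cases $\varphi$ is a $C^2$ function with compact support in $\Omega$, and $|\Box_{s,y}\varphi|\lesssim s^{-2}\sim t^{-2}$. By \eqref{law2} and Lemma \ref{lem:global}, for some $c>0$,
\begin{align}\label{v2}
\Big|\iint\varphi\,\ell\,dy\,ds\Big|=\frac12\Big|\iint|U|^2\,\Box_{s,y}\varphi\,dy\,ds\Big|\lesssim\int_c^\infty t^{-2}\|u(t)\|_2^2\,dt\lesssim1.
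\end{align}
Thus we may add any multiple of $\ell$ to $\tr T$ and to $e$ in \eqref{v1}. Using \eqref{trace} and \eqref{positive}, we arrive at
\begin{align*}
\iint\eta G\Big(|\nabla U|^2&-\frac{2\sigma}{p+1}|U|^{p+1}-\beta\ell\Big)\,dy\,ds\\
&=\frac12\iint\eta G''|y|^2\Big(e+\frac\ell{p+1}\Big)\,dy\,ds+o(L)\ge-o(L).
\end{align*}
For almost every $s\ge2$, the $y$-integral on the left equals
$$
G(s)\big[K(W_s)-\beta\Lambda(\vec W_s)+O(R(s))\big].
$$
The interval $0\le s\le2$ contributes $O(1)$, both here and to the integral in \eqref{virial}. Hence \eqref{virial} follows from Lemma \ref{lem:surface} (1). By the same lemma, \eqref{impossible} would make the lower limit in \eqref{virial} at most $-\delta/6$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main3}}
Time reversal changes $(E,P,Q)$ into $(E,-P,-Q)$, so it suffices to consider a solution on $[0,\infty)$. Fix $|v|<1$ and put $a=E_v(\vec u_0)-\mu|Q(\vec u_0)|$. If $\sigma\ge1$, then $\mu=1$, and \eqref{alg1} and \eqref{almost} give
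$$
K(W_\tau)\le2\sigma a+CR(\tau).
$$
If $\sigma<1$, we use \eqref{alg2} with $\omega=\pm\omega_c$, the sign being that of $Q(\vec u_0)$. With \eqref{almost}, this gives
$$
\omega_c^2\big[K(W_\tau)-\alpha\Lambda(\vec W_\tau)\big]\le(1+\omega_c^2)a+CR(\tau).
$$
In both cases Lemma \ref{lem:virial} forces $a\ge0$. We have shown that
\begin{align}\label{Ev}
E_v(\vec u_0)\ge\mu|Q(\vec u_0)|\quad\text{for all }|v|<1.
\end{align}
In other words $E\ge v\cdot P+\mu|Q|\sqrt{1-|v|^2}$, and taking the supremum over $v$ proves \eqref{EPQ}.

Now let $\sigma<1$ and $|\omega|=\omega_c$. Let $\phi\ne0$ solve \eqref{Elliptic}, and let $\vec\Phi$ be as in Lemma \ref{lem:action}. By that lemma and \eqref{Jphi},
\begin{align}\label{equality}
E_v(\vec\Phi)=J_\omega(\phi)+\omega_c^2\|\phi\|_2^2=\frac{2\omega_c^2}{1+\omega_c^2}\|\phi\|_2^2=\mu|Q(\vec\Phi)|.
\end{align}
For $\lambda>1$ we have $J_\omega(\lambda\phi)<\lambda^2J_\omega(\phi)$, and so $E_v(\lambda\vec\Phi)<\mu|Q(\lambda\vec\Phi)|$. By \eqref{Ev}, the solution with the data $\lambda\vec\Phi$ blows up in finite time. This proves (2).

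It remains to see that $\mu$ is optimal. If $\sigma<1$, this follows from \eqref{equality} with $v=0$. If $\sigma\ge1$, take $u_0=\varepsilon\varphi(\cdot/A)$ and $u_1=iu_0$, where $\varphi\in C_c^\infty$ is real and nonzero. If $A$ is large and then $\varepsilon$ is small, the solution is global and $E/Q$ is as close to $1$ as we wish. \qed

\subsection{Proof of Theorem \ref{thm:main2}}
By \eqref{action} and the conservation laws,
$$
J_\omega(\Gamma u(t))\le S_{\omega,v}(\vec u_0)<m_\omega
$$
on the interval of existence. By Lemma \ref{lem:var} (1), the continuous function $t\mapsto N_\omega(\Gamma u(t))=\gamma N_\omega(u(t))$ never takes the value $1$. In case (1), it follows that $\|u(t)\|_{p+1}$ is bounded. The conservation of energy then bounds $\|\vec u(t)\|_X$, so the solution is global.

We turn to case (2). The function $u(-t,x)$ satisfies the hypotheses with $(-\omega,-v)$ in place of $(\omega,v)$, so we only need to consider positive times. Suppose that $u$ exists on $[0,\infty)$. We write $Q=Q(\vec u_0)$.

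\smallskip
\emph{Step 1. If $\sigma<1$, we may assume that $\omega Q\ge\omega Q_\omega$.} Consider
$$
g(\omega')=m_{\omega'}-S_{\omega',v}(\vec u_0),\qquad \omega'\in[-\omega_c,\omega_c].
$$
By \eqref{dm}, we have $g'(\omega')=Q-Q_{\omega'}$, and $g$ is concave. Let $\omega_*$ be a point where $g$ attains its maximum. Either $Q=Q_{\omega_*}$, or $\omega_*=\pm\omega_c$ and $\pm(Q-Q_{\omega_*})\ge0$. In each case $\omega_*Q\ge\omega_*Q_{\omega_*}$. By concavity, $g>0$ on the segment between $\omega$ and $\omega_*$. By the first paragraph of the proof, $\gamma N_{\omega'}(u_0)\ne1$ on this segment, and therefore $\gamma N_{\omega_*}(u_0)>1$. So we may replace $\omega$ by $\omega_*$.

\smallskip
\emph{Step 2. The solution stays outside the potential well on the surfaces $\Sigma_\tau$.} Let $\delta=m_\omega-S_{\omega,v}(\vec u_0)>0$. By \eqref{flux}, we have $J_\omega(\psi_\tau)\le m_\omega-\delta$ for almost every $\tau$. Since $|\psi_\tau|=|W_\tau|$, Lemma \ref{lem:var} (1) gives $|N_\omega(W_\tau)-1|\ge c$ for almost every $\tau$. By Lemma \ref{lem:surface} (2), this holds for every $\tau\ge0$, and $N_\omega(W_0)=\gamma N_\omega(u_0)>1$. By continuity,
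$$
N_\omega(\psi_\tau)=N_\omega(W_\tau)>1\quad\text{for all }\tau\ge0.
$$

\smallskip
\emph{Step 3. The contradiction.} If $\sigma\ge1$, Lemma \ref{lem:var} (2) and \eqref{almost} give
$$
K(W_\tau)\le-2\sigma\delta+CR(\tau)
$$
for almost every $\tau$. This contradicts Lemma \ref{lem:virial}.

If $\sigma<1$, Lemma \ref{lem:var} (3) gives $\|W_\tau\|_2>\|\phi_\omega\|_2$ for almost every $\tau$. We insert this into \eqref{alg2}, recalling that $|\omega|\le\omega_c$. By \eqref{almost} and Step 1,
\begin{align*}
\omega_c^2\big[K(W_\tau)&-\alpha\Lambda(\vec W_\tau)\big]\\
&\le(1+\omega_c^2)S_{\omega,v}(\vec u_0)-(1-\omega_c^2)\omega Q-(\omega_c^2-\omega^2)\|\phi_\omega\|_2^2+CR(\tau)\\
&\le(1+\omega_c^2)S_{\omega,v}(\vec u_0)-\omega_c^2(1-\omega^2)\|\phi_\omega\|_2^2+CR(\tau)\\
&=-(1+\omega_c^2)\delta+CR(\tau).
\end{align*}
In the last line we used \eqref{Jphi} and $2(1+\alpha)=1+\omega_c^{-2}$. This again contradicts Lemma \ref{lem:virial}. \qed

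\subsection{Proof of Theorem \ref{thm:main1}}
Let $|\omega|\le\omega_c$ and $\lambda>1$, and take $\vec u_0=\lambda\vec\Phi_{\omega,v}$. By Lemma \ref{lem:action} and \eqref{Poho},
$$
S_{\omega,v}(\vec u_0)=\Big(\frac{\lambda^2}2-\frac{\lambda^{p+1}}{p+1}\Big)\|\phi_\omega\|_{p+1}^{p+1}<m_\omega,\qquad\gamma\|u_0\|_{p+1}^{p+1}=\lambda^{p+1}\|\phi_\omega\|_{p+1}^{p+1}.
$$
By Theorem \ref{thm:main2} (2), the solution blows up in both time directions. Letting $\lambda\to1$ proves the strong instability.

For the converse we follow Shatah \cite{Sh}. By complex conjugation, we may assume that $\omega_c<\omega<1$. Choose $\omega'\in(\omega_c,\omega)$. By \eqref{dm}, the function $m$ is strictly convex on $(\omega_c,1)$, and so
$$
S_{\omega',v}(\vec\Phi_{\omega,v})=m_\omega+(\omega-\omega')Q_\omega<m_{\omega'}.
$$
Also $\|\phi_\omega\|_{p+1}<\|\phi_{\omega'}\|_{p+1}$. Hence all data close to $\vec\Phi_{\omega,v}$ satisfy the hypotheses of Theorem \ref{thm:main2} (1) with the frequency $\omega'$, and they give global solutions. \qed

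\subsection{Proof of Corollary \ref{cor:local}}
Let $b=Q(\vec u_0)-Q_{\omega_c}$, so that $b=O(\varepsilon)$. Since $\vec\Phi_{\omega_c,v}$ is a critical point of the $C^2$ functional $S_{\omega_c,v}$, we have $S_{\omega_c,v}(\vec u_0)=m_{\omega_c}+O(\varepsilon^2)$. By \eqref{equality},
$$
E_v(\vec u_0)-\mu Q(\vec u_0)=-(\mu-\omega_c)b+O(\varepsilon^2).
$$
As $\mu>\omega_c$, the right-hand side is negative if $b>C\varepsilon^2$ with $C$ large. Then \eqref{EPQ} fails, and (1) follows.

For (2), take $\omega=\omega_c-\varepsilon^{2/3}$. By \eqref{dm}, the second derivative of $m$ vanishes at $\omega_c$, so that $m_\omega=m_{\omega_c}+\varepsilon^{2/3}Q_{\omega_c}+O(\varepsilon^2)$. Therefore
$$
S_{\omega,v}(\vec u_0)-m_\omega=\varepsilon^{2/3}b+O(\varepsilon^2),
$$
which is negative if $b<-C\varepsilon^{4/3}$ with $C$ large. Moreover, for some $c>0$ and all small $\varepsilon>0$,
$$
\gamma\|u_0\|_{p+1}^{p+1}=\|\phi_{\omega_c}\|_{p+1}^{p+1}+O(\varepsilon)<\|\phi_{\omega_c}\|_{p+1}^{p+1}+c\varepsilon^{2/3}\le\|\phi_\omega\|_{p+1}^{p+1}.
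$$
The conclusion now follows from Theorem \ref{thm:main2} (1). \qed

\end{document}
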